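\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{claim}[lemma]{Claim}

\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\from}{\leftarrow}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\BSC}{\operatorname{BSC}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\shared}{\mathrm{shared}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\newowf}{\mathrm{newOWF}}

\title{A short proof of the query lower bound for local list-decoding\\ (even for small $\eps$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

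\begin{document}
\maketitle

\begin{abstract}
A \emph{local list-decoder} for a code $\Enc:\B^k\to\B^n$ has oracle access to a word within relative distance $\half-\eps$ of $\Enc(m)$. Given the right index into a list of size $L$, it recovers any requested bit of $m$ with $q$ queries and error probability $\delta$. Ron-Zewi, Shaltiel and Varma (ITCS 2021) proved that $q=\Omega(\frac{\log(1/\delta)}{\eps^2})$, whatever the rate of the code, provided that $L\le 2^{k^{0.9}}$ and $\eps,\delta>k^{-\nu}$ for a small constant $\nu>0$.

We give a short elementary proof of this theorem. We guess the list index, run the decoder several times on one noisy codeword, and estimate in two ways the probability that it never errs. The upper estimate uses one Cauchy--Schwarz bound, applied twice, and Hoeffding's inequality. Neither the fixed-set lemma nor the iterative min-entropy argument of the original proof is needed.

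The proof also removes the restriction $\eps>k^{-\nu}$, which was left as an open problem. A simpler form of the argument recovers and strengthens the same authors' lower bounds for lists of size close to $2^k$ and for hard-core predicates.
\end{abstract}

\section{Introduction}

This paper gives a simpler explanation of why local list-decoders need many queries.

\subsection{Locally list-decodable codes}

When almost half the bits of a codeword are corrupted, the received word no longer determines the message, and a decoder can only offer a list of candidates. A local list-decoder gives access to each bit of each candidate while reading little of the received word. We use the model of Ron-Zewi, Shaltiel and Varma~\cite{RSV}.

\begin{definition}[Local list-decoder]\label{dfn:LLD}
An $(\alpha,L,q,\delta)$-\textsf{local list-decoder (LLD)} for $\Enc:\B^k\to\B^n$ is a procedure $\Dec^w(i,j,r^{\shared},r)$ that takes $i\in[k]$, $j\in[L]$ and two strings of coins, makes at most $q$ queries to $w\in\B^n$, and outputs a bit. Whenever $w$ is within relative Hamming distance $\alpha$ of $\Enc(m)$, the following must hold with probability at least $2/3$ over $r^{\shared}$:
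\[ \exists j\in[L]\ \ \forall i\in[k]:\qquad \Pr_r[\Dec^w(i,j,r^{\shared},r)=m_i]\ge 1-\delta. \]
\end{definition}

Queries may be adaptive, and there is no limit on the number of coins or on $n$.

\subsubsection{Lower bounds on the query complexity of local list-decoders}

Our aim is to reprove the following theorem.

\begin{theorem}[Tight lower bound for large $\eps$; {\cite[Theorem 1.5]{RSV}}]\label{thm:RSV}
For some universal constant $\nu>0$, the following holds. If $L\le 2^{k^{0.9}}$, $\eps\in(k^{-\nu},\frac14)$ and $\delta\in(k^{-\nu},\frac13)$, then every $(\half-\eps,L,q,\delta)$-LLD for $\Enc:\B^k\to\B^n$ has $q=\Omega(\frac{\log(1/\delta)}{\eps^2})$.
\end{theorem}

The Goldreich--Levin decoder for the Hadamard code~\cite{GL89} meets this bound. Our proof never uses the assumption that $\eps$ is large, and it gives the following stronger statement.

\begin{theorem}[Lower bound for every $\eps$]\label{thm:main}
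For some universal constant $\beta>0$, the following holds. If $2\le L\le 2^{\beta k}$, $\eps\in(0,\frac14]$ and $\delta\in(0,\frac13]$, then every $(\half-\eps,L,q,\delta)$-LLD for $\Enc:\B^k\to\B^n$ has
\[ q=\Omega\left(\frac{1}{\eps^2}\cdot\log\min\left\{\frac1\delta,\ \frac{k}{\log L}\right\}\right). \]
\end{theorem}

For the values of $L$ and $\delta$ in Theorem~\ref{thm:RSV}, the tight bound thus holds for arbitrarily small $\eps$. Obtaining it for small $\eps$ is the first open problem listed in~\cite{RSV}.

\paragraph{Comparison to previous work.}
Grinberg, Shaltiel and Viola~\cite{GSV18} proved the bound of Theorem~\ref{thm:RSV} for decoders with few coins and codes with $n\le 2^{k^{\gamma}}$, for a small constant $\gamma$. The proof in~\cite{RSV}, the only earlier one we know of without these restrictions, has four stages:
\begin{itemize}
\item The decoder is converted into a deterministic approximate decoder.
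\item For each ``useful'' message, the fixed-set lemma of~\cite{GSV18,S20} supplies a set of positions at which the received word is fixed.
\item An iterative case analysis on min-entropy finds a large family of messages about which these fixed positions give little usable information.
\item A test for the bias of a coin is extracted, and a known lower bound for such tests is applied.
\end{itemize}
We work directly with Definition~\ref{dfn:LLD} and a uniform message. Three short claims about repeated runs of the decoder replace the first three stages. Lemma~\ref{lem:change}, which we prove in a few lines, replaces the bound for coins. Only textbook inequalities are used without proof.

\paragraph{Lower bounds for even larger lists.}
A second theorem of~\cite{RSV} (Theorem 1.6 there) allows $L$ to be a small constant fraction of $2^k$. For $\eps=\Omega(1/\sqrt n)$ it gives $q\ge\frac{1}{c\sqrt\eps\log k}-\log L$, for a constant $c>1$. Shaltiel and Viola~\cite{SV22} improved this to $\Omega(\frac{1}{\eps\log k})$ when $L\le 2^{k/20}$. Both proofs go through lower bounds for depth-$3$ circuits. Both results follow from the next theorem, whose proof involves no circuits.

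\begin{theorem}[Lower bound for huge lists]\label{thm:huge}
Let $\frac{20}{k}\le\theta\le1$, $L\le 2^{(1-\theta)k}$, $\eps\in(0,\frac14]$ and $\delta\le\frac13$. Every $(\half-\eps,L,q,\delta)$-LLD for $\Enc:\B^k\to\B^n$ has $q=\Omega\big(\frac{\theta^2}{\eps^2\log(2/\theta)}\big)$.
\end{theorem}

\subsection{Hard-core predicates}

The Goldreich--Levin theorem uses local list-decoding to turn a function on $\ell$ bits that is hard to compute, or hard to invert, into a predicate that is hard to predict with advantage $\eps$. It is shown in~\cite{RSV} that any black-box proof of such a theorem, with $t$ bits of advice, needs $\eps^{-\Omega(1)}-O(t+\ell)$ queries. Under the same hypotheses our method gives $\Omega(\ell/\eps^2)$. The precise statement is Theorem~\ref{thm:HC}.

\subsection{More related work}

\paragraph{Random noise.}
The comparison between noise of rate slightly below $\half$ and noise of rate exactly $\half$ comes from Viola~\cite{Vio06} and Shaltiel and Viola~\cite{SV08}. The idea of making this comparison while some bits of the received word stay fixed is central to~\cite{GSV18,S20,RSV}. We keep both ideas, and change the way the fixed bits are chosen.

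\paragraph{Trading advice for repetition.}
Guessing the advice of an algorithm and then running it on many instances is an established technique. See Aaronson~\cite{Aar05}, Impagliazzo~\cite{Imp11} (building on~\cite{IK10}), and the sequential multi-instance games of Chung, Guo, Liu and Qian~\cite{CGLQ20}. Guo, Li, Liu and Zhang~\cite{GLLZ21} use an argument of this kind to prove presampling theorems, which are close relatives of the fixed-set lemma. Our contribution is to combine this technique with a change of noise rate in both directions.

\paragraph{Codes of high rate.}
Dikstein, Hopkins, Impagliazzo and Pitassi~\cite{DHIP26} prove a query lower bound for approximate local list-decoding of locally computable codes. Their bound depends on the rate, whereas the bounds studied here do not.

\subsection*{Organization of the paper}

Section~\ref{sec:technique} describes the idea informally. The complete proof of Theorems~\ref{thm:RSV} and~\ref{thm:main} consists of Sections~\ref{sec:prelims} and~\ref{sec:main}. The additional results, on huge lists and on hard-core predicates, are proved in Sections~\ref{sec:huge} and~\ref{sec:HC}.

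\section{Techniques}\label{sec:technique}

We encode a uniform message $m$, add noise of rate $\half-\eps$, and guess $j$. With probability $\Omega(1/L)$ we obtain a decoder with error $\delta$, so $t$ runs are all correct with probability $\Omega((1-\delta)^t/L)$. The guess is paid for only once.

To bound this probability from above we compare with uniform noise, which makes the received word independent of $m$. Let $K=e^{6\eps^2q}$. By Cauchy--Schwarz, if a $q$-query test accepts with probability $a$ under one of the two kinds of noise, then it accepts with probability at least $a^2/K$ under the other.

\subsection{Warmup: decoding the whole message}\label{sec:warmup}

Run the decoder once on each $i\in[k]$. This takes $kq$ queries, and under uniform noise all answers are correct with probability $2^{-k}$. Therefore $K^k\cdot 2^{-k}=\Omega((1-\delta)^{2k}/L^2)$. When $\delta$ and $\frac{\log L}{k}$ are small, $K$ cannot be much less than $2$, and so $q=\Omega(1/\eps^2)$.

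\subsection{Gaining the factor $\log(1/\delta)$}

We now want $K=\Omega(1/\delta)$. Run the decoder on only about $\delta k$ random indices, one after another, and consider the bits read before a given run. Under uniform noise these bits are independent of $m$, so the probability that they help to predict $m$ is $e^{-\Omega(k)}$. If $K\ll1/\delta$, this remains true under the biased noise, because few queries have been made.

When these bits do not help, the next run would err with probability at least $1/4$ if the unread bits were uniform. Changing the noise back, it errs with probability at least $1/(16K)$. Thus the probability of making no error decays at rate $1/(16K)$ per run. We saw that it decays at rate at most about $\delta$, and so $K=\Omega(1/\delta)$.

The bits read by earlier runs play the role of the fixed set in~\cite{RSV}. There, the fixed set is an arbitrary function of $m$, and when $n\ge2^k$ even one of its positions might spell out all of $m$. The min-entropy iteration is needed to handle this. Here the positions are chosen by the decoder, which sees $m$ only through its queries, so the difficulty does not arise.

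\section{Preliminaries}\label{sec:prelims}

Throughout, $\eps\in(0,\frac14]$ and $\log$ has base $2$. We write $\BSC^n_p$ for the distribution of $n$ independent bits, each equal to $1$ with probability $p$. We use Hoeffding's inequality~\cite{Hoe63} in the following form: the average of $k$ independent $[0,1]$-valued variables, each of mean $\half$, is below $\frac14$ with probability at most $e^{-k/8}$.

By taking a majority vote over $O(\log(1/\delta'))$ independent choices of $r$, the error of an LLD can be reduced from $\frac13$ to $\delta'$. This does not change $L$.

\subsection{Changing the noise rate}

The following is the standard second-moment bound for a change of measure.

\begin{lemma}\label{lem:change}
Let $T$ be a randomized procedure that makes at most $Q$ adaptive queries to $z\in\B^n$. Suppose that $T$ accepts with probability $a$ when $z\from\BSC^n_{\half-\eps}$, and with probability $b$ when $z\from\BSC^n_{\half}$. Then
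\[ a^2\le e^{6\eps^2Q}\cdot b\qquad\text{and}\qquad b^2\le e^{6\eps^2Q}\cdot a. \]
\end{lemma}

\begin{proof}
For $x\in\B^Q$, let $F(x)\in[0,1]$ be the probability that $T$ accepts when its successive distinct queries are answered by $x_1,x_2,\ldots$. Each new query returns a fresh independent bit. Hence $a$ and $b$ are the expectations of $F$ under $\BSC^Q_{\half-\eps}$ and $\BSC^Q_{\half}$. Let $X,Y$ be these two distributions, in either order. By Cauchy--Schwarz and $F^2\le F$,
\[ \Big(\sum_x X(x)F(x)\Big)^2\le\Big(\sum_x\frac{X(x)^2}{Y(x)}\Big)\Big(\sum_xY(x)F(x)\Big). \]
The first sum on the right factors over the coordinates. It equals $(1+4\eps^2)^Q$ if $Y$ is uniform, and $(1-4\eps^2)^{-Q}$ if $X$ is uniform. As $\eps\le\frac14$, both are at most $(1+6\eps^2)^Q\le e^{6\eps^2Q}$.
\end{proof}

\subsection{The weight of the noise}

We need the noise to fall within the decoding radius with constant probability. To avoid any assumption on $n$, we use the fourth moment method~\cite{Ber97}. Only the case $\mu_h=1/n$ is needed for codes.

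\begin{lemma}\label{lem:weight}
If $\mu_1,\ldots,\mu_n\ge0$ sum to $1$, then $\Pr_{z\from\BSC^n_{\half-\eps}}\big[\sum_h\mu_hz_h\le\half-\eps\big]\ge\frac1{12}$.
\end{lemma}

\begin{proof}
Each $z_h$ has variance $v=\frac14-\eps^2\ge\frac16$ and fourth central moment $v(1-3v)\le3v^2$. Let $S$ be $\sum_h\mu_h(\half-\eps-z_h)$ divided by its standard deviation. Expanding gives $\Exp S^4\le3$. By H\"older's inequality $1=(\Exp S^2)^3\le(\Exp|S|)^2\cdot\Exp S^4$. Since $\Exp S=0$, Cauchy--Schwarz now gives $\frac13\le(\Exp|S|)^2=4(\Exp[S\cdot1_{S>0}])^2\le4\Pr[S>0]$.
\end{proof}

\section{Query complexity lower bounds for local list-decoding}

\subsection{Proof of Theorems~\ref{thm:RSV} and~\ref{thm:main}}\label{sec:main}

Both theorems are consequences of the next lemma.

\begin{lemma}\label{lem:main}
Let $\Dec$ be a $(\half-\eps,L,q,\delta)$-LLD for $\Enc:\B^k\to\B^n$, where $\ln(36L)\le\delta^2k$. Then
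\[ e^{6\eps^2q}>\frac{1}{48\delta}. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta=48^{-4}/5$. At the cost of a constant factor in $q$, we may assume that $\delta\le48^{-2}$. Put $\delta'=\max\{\delta,\sqrt{5(\log L)/k}\}$, so that $\delta'\le48^{-2}$. Since $\ln(36L)\le5\log L$ for $L\ge2$, Lemma~\ref{lem:main} applies with error $\delta'$. It gives $6\eps^2q>\ln\frac1{48\delta'}\ge\half\ln\frac1{\delta'}$. Finally, $1/\delta'\ge\min\{1/\delta,(k/\log L)^{1/4}\}$, because $k/\log L\ge25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RSV}]
The range for $\eps$ is empty unless $k>4^{1/\nu}$. Choose $\nu\le0.1$ so small that this forces $k^{0.9}\le\beta k$. We may assume that $L\ge2$. Then Theorem~\ref{thm:main} applies, and $k/\log L\ge k^{0.1}>1/\delta$.
\end{proof}

We now prove Lemma~\ref{lem:main}. Let $K=e^{6\eps^2q}$.

\paragraph{The experiment.}
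Choose $m\in\B^k$, $j\in[L]$ and $r^{\shared}$ uniformly and $z\from\BSC^n_{\half-\eps}$, all independently. Set $w=\Enc(m)\oplus z$. Keeping these choices, perform a sequence of \emph{trials}. Each trial picks a fresh uniform $i\in[k]$ and fresh coins $r$, and runs $\Dec^w(i,j,r^{\shared},r)$. It \emph{succeeds} if the output is $m_i$. Let $P_t$ be the probability that the first $t$ trials all succeed.

\begin{claim}\label{clm:lower}
$P_t\ge(1-\delta)^t/(18L)$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:weight}, $w$ is within distance $\half-\eps$ of $\Enc(m)$ with probability at least $\frac1{12}$. For such $m$ and $w$, with probability at least $\frac23\cdot\frac1L$ over $r^{\shared}$ and $j$, the decoder has error at most $\delta$ on every $i$. Given any such choices, the trials succeed independently, each with probability at least $1-\delta$.
\end{proof}

\paragraph{Views.}
The \emph{view} $V_t$ consists of $j$ and $r^{\shared}$, together with the indices, coins, queries and oracle answers of the first $t$ trials. It does not include $m$. The next definition measures how well the decoder predicts a message from a view alone.

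\begin{definition}
For a view $V$, let $\pi_i(V)=\Pr_{w',r}[\Dec^{w'}(i,j,r^{\shared},r)=1]$. Here $j$ and $r^{\shared}$ are taken from $V$, and $w'$ agrees with the answers recorded in $V$ and is uniform at all other positions. A trial with the oracle $w'$ fails with probability
\[ \err(m,V)=\frac1k\sum_{i\in[k]}|\pi_i(V)-m_i|. \]
We say that $V$ \textsf{predicts} $m$ if $\err(m,V)<\frac14$.
\end{definition}

\begin{claim}\label{clm:rare}
The probability that $V_t$ predicts $m$ is at most $\eta_t:=K^{t/2}e^{-k/16}$.
\end{claim}

\begin{proof}
Suppose first that the experiment is run with uniform $z$. Then $V_t$ is independent of $m$, as $w$ is. For fixed $V$ and uniform $m$, the terms $|\pi_i(V)-m_i|$ are independent, lie in $[0,1]$, and have mean $\half$. By Hoeffding's inequality, $V_t$ predicts $m$ with probability at most $e^{-k/8}$.

Now consider the procedure that, given oracle access to $z$, samples $m,j,r^{\shared}$, performs $t$ trials, and accepts if $V_t$ predicts $m$. It makes at most $tq$ queries to $z$, since computing $\err(m,V_t)$ requires none. By the first inequality of Lemma~\ref{lem:change}, it accepts $z\from\BSC^n_{\half-\eps}$ with probability at most $(K^te^{-k/8})^{1/2}$.
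\end{proof}

\begin{claim}\label{clm:fail}
Conditioned on any values of $m$ and $V_t$ such that $V_t$ does not predict $m$, trial $t+1$ fails with probability at least $\gamma:=1/(16K)$.
\end{claim}

\begin{proof}
The conditioning fixes the bits of $z$ at the positions queried so far. It leaves the other bits independent, each equal to $1$ with probability $\half-\eps$. Regard trial $t+1$ as a procedure that makes at most $q$ queries to these other bits, and accepts when the trial fails. If these bits were uniform, it would accept with probability $\err(m,V_t)\ge\frac14$. By the second inequality of Lemma~\ref{lem:change}, it accepts with probability at least $(\frac14)^2/K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The pair $(m,V_t)$ determines whether the first $t$ trials succeed. By Claim~\ref{clm:rare}, with probability at least $P_t-\eta_t$ they all succeed and $V_t$ does not predict $m$. Claim~\ref{clm:fail} then gives $P_{t+1}\le P_t-\gamma(P_t-\eta_t)$. Since $\eta_{t+1}\ge\eta_t$, this implies $P_{t+1}-\eta_{t+1}\le(1-\gamma)(P_t-\eta_t)$. Starting from $P_0=1$ and using Claim~\ref{clm:lower}, we get that for every $t$,
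\begin{equation}\label{eq:key}
\frac{(1-\delta)^t}{18L}\ \le\ P_t\ \le\ \Big(1-\frac1{16K}\Big)^t+K^{t/2}e^{-k/16}.
\end{equation}

Assume for contradiction that $K\le\frac1{48\delta}$. In particular $\delta\le\frac1{48}$. Take $t=\lceil\delta k\rceil$. The hypothesis $\ln(36L)\le\delta^2k$ gives $36L\le e^{\delta t}$. It also gives $\delta k\ge1$, so that $t\le2\delta k$. We estimate the three terms of~\eqref{eq:key}:
\begin{itemize}
\item Since $1-\delta\ge e^{-2\delta}$, the left side is at least $2e^{-3\delta t}$.
\item Since $\frac1{16K}\ge3\delta$, the first term on the right is at most $e^{-3\delta t}$.
\item Since $K^{t/2}\le e^{Kt/2}\le e^{k/48}$, the second term on the right is at most $e^{-k/24}$. This is strictly less than $e^{-3\delta t}$, because $3\delta t\le6\delta^2k<k/24$.
\end{itemize}
Together these contradict~\eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:huge}}\label{sec:huge}

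Here the warmup of Section~\ref{sec:warmup} suffices, with H\"older's inequality in place of Cauchy--Schwarz. In the notation of Lemma~\ref{lem:change} and its proof, with $Y$ uniform, we have for every $s>1$:
\begin{equation}\label{eq:holder}
a\le b^{1-1/s}\Big(\sum_x\frac{X(x)^s}{Y(x)^{s-1}}\Big)^{1/s}
=b^{1-1/s}\Big(\frac{(1+2\eps)^s+(1-2\eps)^s}{2}\Big)^{Q/s}
\le b^{1-1/s}e^{2s\eps^2Q}.
\end{equation}
The last step uses $1+y\le e^y$ and $\cosh y\le e^{y^2/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:huge}]
Reduce the error to $\theta/8$, using $q'=O(q\log(2/\theta))$ queries. Let $T$ choose $m,j,r^{\shared}$ uniformly, run the decoder on $\Enc(m)\oplus z$ once for each $i\in[k]$ with fresh coins $r$, and accept if all outputs are correct. Then $Q=kq'$ and $b=2^{-k}$. As in Claim~\ref{clm:lower},
\[ a\ge\frac{(1-\theta/8)^k}{18L}\ge\frac{2^{-\theta k/4}}{18\cdot2^{(1-\theta)k}}\ge2^{-k+\theta k/2}, \]
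where the last step uses $\theta k\ge20$. With $s=4/\theta$, inequality~\eqref{eq:holder} gives $2^{\theta k/4}\le e^{8\eps^2kq'/\theta}$. Hence $q'=\Omega(\theta^2/\eps^2)$.
\end{proof}

To recover the bound $q\ge\frac1{c\sqrt\eps\log k}-\log L$ of~\cite{RSV} for all $L\le2^{k-20}$, take $\theta=1-\frac{\log L}{k}$. If $\log L\le k/2$, we get $q=\Omega(1/\eps^2)$. Otherwise the claimed bound is positive only if $k^2<4/\eps$, and then $\theta\ge20/k$ gives $q=\Omega(\frac1{k^2\eps^2\log k})=\Omega(\frac1{\eps\log k})$.

\section{Limitations on black-box proofs for hard-core predicates}\label{sec:HC}

\subsection{The model for black-box proofs}

We use the two models of~\cite{RSV}. In the second we omit a min-entropy requirement on $f^{\newowf}$ that our proof does not need.

\begin{definition}[Nonuniform black-box proofs]
A \textsf{black-box proof} with parameters $\ell,\ell',\rho,\eps,q,t$ consists of a construction and a procedure $\Red$ that makes at most $q$ queries to each of its oracles.
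\begin{itemize}
\item For \textsf{functions that are hard to compute}, the construction assigns to each $g:\B^\ell\to\B^\ell$ a predicate $g^{\pred}:\B^{\ell'}\to\B$. For every $g$ and every predicate $h$ with $\Pr_x[h(x)=g^{\pred}(x)]\ge\half+\eps$, some $\alpha\in\B^t$ must satisfy $\Pr_x[\Red^h(x,\alpha)=g(x)]\ge\rho$.
\item For \textsf{functions that are hard to invert}, the construction assigns to each $f:\B^\ell\to\B^\ell$ a function $f^{\newowf}:\B^{\ell'}\to\B^{\ell'}$ and a predicate $f^{\pred}$, such that $f^{\pred}=\phi_f\circ f^{\newowf}$ for some $\phi_f:\B^{\ell'}\to\B$. For every $f$ and every predicate $h$ with $\Pr_x[h(f^{\newowf}(x))=f^{\pred}(x)]\ge\half+\eps$, some $\alpha\in\B^t$ must satisfy $\Pr_x[\Red^{h,f}(f(x),\alpha)\in f^{-1}(f(x))]\ge\rho$.
\end{itemize}
In each probability, $x$ is a uniform string of the appropriate length.
\end{definition}

\subsection{Precise statement of limitations}

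\begin{theorem}\label{thm:HC}
Let $\ell$ be sufficiently large, $\eps\in(0,\frac14]$ and $t\le2^{\ell/5}$.
\begin{enumerate}
\item A black-box proof for functions that are hard to compute, with $\rho\ge2^{-\ell/3}$, has $q=\Omega(\ell/\eps^2)$.
\item A black-box proof for functions that are hard to invert, with $\rho\ge2^{-\ell/5}$, has $q=\Omega(\min\{\ell/\eps^2,2^{\ell/4}\})$.
\end{enumerate}
\end{theorem}

This implies Theorems 5.2 and 5.11 of~\cite{RSV}, which are trivial for $\eps>\frac14$. The latter also assumes that $\rho=O(\eps^2)$, and then the minimum in the second item is $\ell/\eps^2$.

\subsection{Proof of Theorem~\ref{thm:HC}}

We again follow the warmup. Let $N=2^\ell$ and $u=\lceil2^{\ell/5}\rceil$, and define a procedure $T$ with oracle $z:\B^{\ell'}\to\B$ as follows. For the first item, $T$ picks a uniform function $g$ and sets $h=g^{\pred}\oplus z$. For the second, it picks a uniform permutation $f$ and sets $g=f^{-1}$ and $h=\phi_f\oplus z$. It then picks a uniform $\alpha\in\B^t$ and uniform distinct $y_1,\ldots,y_u\in\B^\ell$. It accepts if $\Red$, with its oracles and advice $\alpha$, outputs $g(y_i)$ on every input $y_i$. This takes at most $uq$ queries to $z$. Let $a$ and $b$ be as in Lemma~\ref{lem:change}.

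\paragraph{Biased noise.}
The prediction error of $h$ is a weighted average of the bits of $z$. By Lemma~\ref{lem:weight}, it is at most $\half-\eps$ with probability at least $\frac1{12}$. In that case, with probability at least $2^{-t}\ge2^{-u}$ over $\alpha$, the reduction computes $g$ on at least $\rho N$ inputs. Since $u\le\rho N/2$,
\[ a\ge\tfrac1{12}\cdot2^{-u}\cdot(\rho/2)^u\ge(\rho/48)^u. \]

\paragraph{Uniform noise.}
Now $h$ is independent of $g$. Fix $h$, $\alpha$ and $y_1,\ldots,y_u$. For the first item this fixes the outputs, and so $b\le N^{-u}$.

For the second item we may assume that $q\le2^{\ell/4}$, and we use the standard count for inverting many points (as in~\cite{Imp11,CGLQ20}). Let each run also query $f$ on its output, so that there are at most $M=u(q+1)=O(2^{9\ell/20})$ distinct queries to $f$. For $T$ to accept, $u$ of them must be answered in $\{y_1,\ldots,y_u\}$. Given the earlier answers, each new query is answered in this set with probability at most $u/(N-M)\le2u/N$. Hence $b\le\binom Mu(2u/N)^u\le(2eM/N)^u$.

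\paragraph{Comparing the two.}
We have shown that $b^{1/u}\le2^{-\ell/3}\rho^2$ for the first item, and $b^{1/u}=O(2^{-3\ell/20}\rho^2)$ for the second. Lemma~\ref{lem:change} gives $(\rho/48)^2\le a^{2/u}\le e^{6\eps^2q}\,b^{1/u}$. In both cases $e^{6\eps^2q}\ge2^{\Omega(\ell)}$, and so $q=\Omega(\ell/\eps^2)$. \qed

\end{document}
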